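\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbf E}
\newcommand{\G}{\mathbf G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\bPi}{\mathbf \Pi}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\SSS}{\mathrm{SS}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\nil}{\mathrm{nil}}
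\newcommand{\tr}{\operatorname{tr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\muhom}{\mu\mathit{hom}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\pD}{{}^{p}\mathcal D}
\newcommand{\ptau}{{}^{p}\tau}

\title[Stability conditions for equivariant complexes]{Stability Conditions, Equivariant Complexes, and Tensor Product Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Complexes on the framed representation spaces of a graph can be localized by a condition on supports or by a condition on singular supports. We show that the two conditions define the same thick subcategory of the whole equivariant derived category, over any coefficient field. Li proved this for the tensor product complexes with complex coefficients. We also show that the simple constituents of the tensor product complexes are exactly the simple equivariant perverse sheaves with singular support in the tensor product variety. This characterization, too, holds over any field, and it extends to all quivers with weighted arrows.
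\end{abstract}

\maketitle

\section{Introduction}

Fix a loop-free graph $\Gamma$ with vertex set $I$. Write $M_\lambda$ and $V_\lambda$ for the Verma module and the simple module of highest weight $\lambda$ over its quantum enveloping algebra.

Zheng \cite{Zheng08} realizes tensor products of integrable modules $V_\lambda$ by complexes on the framed representation spaces $\E_\Omega(V,D)$. He localizes the equivariant derived category at a subcategory $\N$, generated by the complexes that satisfy, after a Fourier transform, a support condition at a single vertex. Li \cite{Li14} compares $\N$ with the subcategory $\M$ of complexes whose singular support has no stable point. His Theorems 7.7.1 and 8.2.1 say that the two conditions agree on the category $\Q_{V,D^\bullet}$ of tensor product complexes. The proof is a counting argument. It matches the set $\mathcal P_{V,D^\bullet}$ of simple objects with the irreducible components of a tensor product variety $\bPi_{V,D^\bullet}$, and with canonical basis elements of $M_{\lambda^N}\otimes V_{\lambda^{N-1}}\otimes\cdots\otimes V_{\lambda^1}$. It does not reach the other simple equivariant perverse sheaves, which in general come in continuous families.

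We remove the restriction to $\Q_{V,D^\bullet}$. For a point $X$ of the cotangent space $\E(V,D)$, let $X(i)$ be the direct sum of the components of $X$ that leave the vertex $i$. Our main result, Theorem \ref{main}, is that for \emph{every} simple equivariant perverse sheaf $K$, with coefficients in \emph{any} field,
\[
\SSS(K)\subseteq \bigcup_{i\in I}\{\ker X(i)\neq0\}
\ \Longrightarrow\
\SSS(K)\subseteq \{\ker X(i)\neq0\}\ \text{for one } i .
\]
No nilpotency, purity or monodromy assumption is made. It follows that $\N=\M$ in the whole equivariant derived category.

The same method describes $\mathcal P_{V,D^\bullet}$ intrinsically. Li shows that its members have singular support in $\bPi_{V,D^\bullet}$. Theorem \ref{tensor} gives the converse, for any graph and any number of tensor factors, together with its analogue in positive characteristic. We deduce it from Theorem \ref{weighted}, which treats an arbitrary quiver, possibly with loops, with arbitrary integer weights on its arrows.

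For $D=0$ and coefficients of characteristic zero, this converse is a conjecture of Lusztig. Hennecart \cite{Hennecart20} proved it for affine quivers. As he explains, Webster \cite{Webster14} had reduced it to an unpublished theorem of Baranovsky and Ginzburg. A proof for all loop-free quivers is announced in the preprint \cite{FLX24}. We claim no priority for that case, and we use none of these results. Statements like Theorem \ref{weighted} are also the geometric input for Webster's description of category $\mathcal O$ of a quiver variety; in \cite{Webster16} the required property is known for quivers of finite type and of affine type $A$, and expected in general. We work with constructible sheaves only, and do not discuss the passage to category $\mathcal O$. To our knowledge, Theorem \ref{main} and the weighted and framed characterizations are new in this generality already in characteristic zero, and the unframed characterization for general quivers is new in positive characteristic.

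The proofs involve no counting. If $K$ does not occur in an induced complex, we approximate it by complexes $N_n$ whose restrictions vanish in the limit, and study $\muhom(N_n,K)$. When the singular support is nilpotent, a projective moduli space lets us compare the cohomology of these complexes with and without compact supports. Artin's vanishing theorem then shows that the representation space has smaller dimension than the group. This produces a vertex at which an $\mathfrak{sl}_2$ argument applies.

Several ingredients have known models. Lemma \ref{braden} is a version of Braden's theorem \cite{Braden03}, and Lemma \ref{commute} is a microlocal form of its compatibility with nearby cycles \cite{Richarz19}. The principle that an unstable singular support forces an object to be induced was established for $D$-modules by McGerty and Nevins \cite{MN14}. The use of a cohomological shift to rule out certain simple objects is close in spirit to the wall-crossing arguments of Bezrukavnikov and Losev \cite{BL21}.

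\tableofcontents

\section{Preliminaries}

\subsection{Quivers}
\label{quivers}

A quiver consists of a finite set $I$ of vertices and a finite set $\Omega$ of arrows $h:h'\to h''$. Loops are allowed. Let $H=\Omega\sqcup\overline\Omega$ be the set of arrows of its double. For an $I$-graded complex vector space $V$ of dimension $\nu=\sum\nu_i i$, put
\[
\E_\Omega(V)=\bigoplus_{h\in\Omega}\Hom(V_{h'},V_{h''}),\quad
\E(V)=\bigoplus_{h\in H}\Hom(V_{h'},V_{h''}),\quad
\G_V=\prod_{i\in I}\GL(V_i).
\]
The trace pairing identifies $\E(V)$ with $T^*\E_\Omega(V)$. The components of $X\in\E(V)$ give maps
\[
X(i):V_i\to\bigoplus_{h\in H:\,h'=i}V_{h''}
\quad\text{and}\quad
(i)X:\bigoplus_{h\in H:\,h''=i}V_{h'}\to V_i .
\]
For a path $c$ in $H$, let $X_c$ be the composition along $c$. Let $\Nil(V)$ be the set of nilpotent $X$, those with $X_c=0$ for all long paths $c$. The $\G_V$-invariant polynomials on $\E(V)$ are generated by the traces $\tr X_c$ of nontrivial cycles \cite{LP90}. An element is nilpotent if and only if all these traces vanish, if and only if the closure of its orbit contains $0$.

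We fix an ordered basis of each $V_i$. For $\nu'\le\nu$, let $V'$ be spanned by the first $\nu'_i$ basis vectors at each vertex $i$, and $V''$ by the others. Let $\chi_{\nu'}$ be the cocharacter of $\G_V$ with weight $1$ on $V'$ and weight $0$ on $V''$. In particular, $\chi_{ki}$ is defined for $i\in I$ and $1\le k\le\nu_i$.

The framed graph of the loop-free graph $\Gamma$ has, for each $i\in I$, a new vertex $i^+$ joined to $i$. Given an orientation $\Omega$ of it and a space $D$ graded by the new vertices, we write $\E_\Omega(V,D)$ and $\E(V,D)$ for $\E_\Omega(V\oplus D)$ and $\E(V\oplus D)$. Only $\G_V$ is made to act. Points of $\E(V,D)$ are triples $X=(x,p,q)$ with $x\in\E(V)$, $p:D\to V$ and $q:V\to D$. Thus $q_i$ is one of the components of $X(i)$.

\subsection{Notations in derived categories}

Let $\kk$ be any field. Varieties are complex, sheaves are sheaves of $\kk$-vector spaces in the classical topology, and all functors are derived. For a connected group $G$ acting on a variety $M$, let $\D_G(M)$ be the bounded, algebraically constructible, equivariant derived category \cite{BL94}. Verdier duality is denoted by $\mathbf D$. A \emph{constituent} of a complex is a composition factor of one of its perverse cohomology sheaves.

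For smooth $M$, the singular support $\SSS(K)$ of $K\in\D_G(M)$ is a closed $G$-stable Lagrangian subvariety of $T^*M$, on which the moment map of $G$ vanishes. It is the union of the singular supports of the constituents of $K$. We shall use the following two standard facts; see \cite{BBD82,KS90}.
\begin{enumerate}
\item[(P1)] An object of $\pD^{\ge c}$ whose support has dimension at most $d$ lies in ordinary degrees $\ge c-d$.
\item[(P2)] If $f$ is an affine morphism, then $f_!$ preserves $\pD^{\ge c}$ (Artin's theorem).
\end{enumerate}

\subsection{The functor $\muhom$}
\label{muhom}

Let $E$ be a representation of $G$ and $W=T^*E$. For $N,K\in\D_G(E)$, the complex $\muhom(N,K)$ on $W$ is the Fourier--Sato transform, in the variable $v$, of the specialization
\begin{equation}
\label{specialization}
\bigl(j_*\rho^*(K\boxtimes\mathbf DN)\bigr)\big|_{t=0}.
\end{equation}
Here $j:E\times E\times\R_{>0}\to E\times E\times\R$ is the inclusion, and $\rho(x,v,t)=(x+tv,x)$; see \cite[Chapter IV]{KS90}. These operations commute with smooth base change and preserve algebraic constructibility \cite{Brylinski86}, so $\muhom(N,K)\in\D_G(W)$. We need three properties, which come from Corollary 5.4.10, Theorem 6.1.2 and Corollary 10.3.20 of \cite{KS90}, respectively.
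\begin{enumerate}
\item[(M1)] $\muhom(N,K)$ is supported on $\SSS(N)\cap\SSS(K)$.
\item[(M2)] The section of $\mathcal H^0\muhom(K,K)$ defined by $\mathrm{id}_K$ has a nonzero germ at every point of $\SSS(K)$.
\item[(M3)] If $N$ and $K$ are perverse, so is $\muhom(N,K)[\dim E]$.
\end{enumerate}
By (M1), (M3) and (P1), if $K$ is perverse and $N\in\pD^{\le0}$, then
\begin{equation}
\label{degrees}
\muhom(N,K)\ \text{lies in $\pD^{\ge\dim E}$ and in ordinary degrees $\ge0$.}
\end{equation}

\subsection{Negligible systems}
\label{systems}

All systems are indexed by the natural numbers. An inverse system $N_\bullet$ is \emph{null} if, for each $n$, the map $N_m\to N_n$ is zero for large $m$. An inverse system of complexes is \emph{negligible} if, for each $n$ and $c$, this map factors for large $m$ through a complex in degrees $\le -c$. Dually, a direct system $S_\bullet$ is negligible if, for each $n$ and $c$, the map $S_n\to S_m$ factors for large $m$ through a complex in degrees $\ge c$. One may use ordinary or perverse degrees here. Null systems are negligible. Functors of bounded cohomological amplitude, covariant or contravariant, preserve negligibility.

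For a direct system on $M$ and a locally closed subset $a:Z\hookrightarrow M$, we set
\[
H^*(Z,S_\bullet)=\varinjlim H^*(Z,a^*S_n),\qquad
H^*_Z(S_\bullet)=\varinjlim H^*(Z,a^!S_n),
\]
and similarly $H^*_c(Z,S_\bullet)=\varinjlim H^*_c(Z,a^*S_n)$. All three vanish when $S_\bullet$ is negligible.

\begin{lem}
\label{null}
Let $N_\bullet$ be an inverse system in $\D_G(M)$ that is uniformly bounded above. If $\pH^j(N_\bullet)$ is null for all $j>c$, then for each $n$ the map $N_m\to N_n$ factors through $\ptau_{\le c}N_n$ for large $m$. In particular, if all $\pH^j(N_\bullet)$ are null, then $N_\bullet$ is negligible.
\end{lem}

\begin{proof}
In a system of distinguished triangles whose outer terms are null, the middle term is null. So $\ptau_{>c}N_\bullet$ is null, being built from finitely many null systems. Hence $N_m\to N_n\to\ptau_{>c}N_n$ vanishes for large $m$.
\end{proof}

\section{Induction and restriction}

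In this section $G$ is connected and reductive, $E$ is a representation of $G\times\C^*$, and $W=T^*E$. The factor $\C^*$ plays no role before Section \ref{tensor-section}.

\subsection{Induction and restriction functors}

Let $\chi=(\gamma,n)$ be a cocharacter of $G\times\C^*$. Let $G^\chi$ be the centralizer of $\gamma$ in $G$, and $P^\chi\subseteq G$ the parabolic subgroup whose Lie algebra has the $\gamma$-weights $\ge0$. For a representation $M$, let $M^\chi$ be the fixed subspace, and let $M^{\chi\ge0}$ and $M^{\chi>0}$ be the sums of the indicated weight spaces. From the projection and the inclusion
\[
M^\chi\xleftarrow{\ \kappa\ }M^{\chi\ge0}\xrightarrow{\ \iota\ }M
\]
we form the functor $\Res_\chi=\kappa_!\iota^*$. If $\psi$ commutes with $\chi$, base change gives
\begin{equation}
\label{transitive}
\Res_\psi\Res_\chi\simeq\Res_{\chi^m\psi}\quad\text{for } m\gg0.
\end{equation}

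Let $\pi:G\times_{P^\chi}E^{\chi\ge0}\to E$ be the action map, which is proper. For $K'\in\D_{G^\chi}(E^\chi)$, let $\Ind_\chi K'$ be the image under $\pi_*$ of the $G$-equivariant complex that restricts to $\kappa^!K'$ on $E^{\chi\ge0}$. Since $\D_{P^\chi}(E^\chi)\simeq\D_{G^\chi}(E^\chi)$, the functor $\Ind_\chi$ is right adjoint to $\Res_\chi:\D_G(E)\to\D_{G^\chi}(E^\chi)$. For $\chi=\chi_{\nu'}$ these are Lusztig's functors \cite{Lusztig91}, up to shift.

When $E^\chi=0$ we put $L_\chi=\Ind_\chi\kk$. We call $\chi$ \emph{generic} if $E^\chi=0$ and $G^\chi$ is a torus.

A complex is \emph{$\chi$-conic} if its cohomology sheaves are constant on the orbits of $\chi(\R_{>0})$. This is automatic for a $G$-equivariant complex and a cocharacter of $G$. We need Braden's theorem for conic complexes that are not complex constructible, so we include a proof.

\begin{lem}
\label{braden}
Let $M=B\times M^+\times M^-$, where $B$ is a real manifold with trivial action and $M^+$, $M^-$ are representations with positive and negative $\chi$-weights, respectively. For a bounded $\chi$-conic complex $A$ on $M$ there are natural isomorphisms
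\[
\kappa_*\iota^!A\simeq(R\Gamma_{B\times M^+}A)|_B\simeq \bigl(R\Gamma_B(A|_{B\times M^-})\bigr)\big|_B\simeq\Res_{\chi^{-1}}A .
\]
\end{lem}

\begin{proof}
The actions of $\R_{>0}$ on $M^\pm$ are topologically conjugate to scalar actions. So the outer isomorphisms are the contraction lemma \cite[Proposition 3.7.5]{KS90}.

There is a natural map between the middle terms, compatible with their maps to $A|_B$. Choose Hermitian norms for which the weight spaces are orthogonal. Let $B^\pm_\epsilon$ be the closed ball of radius $\epsilon$ in $M^\pm$, and let $C\subseteq B$ be compact. Comparing the stalks of the cones of the two maps to $A|_B$, we see that it is enough to prove
\[
\varinjlim_{\delta\to0}H^*\bigl(C\times B^+_\delta\times(B^-_\epsilon\setminus0),A\bigr)
\simeq H^*\bigl(C\times0\times(B^-_\epsilon\setminus0),A\bigr).
\]
On $B\times M^+\times(M^-\setminus0)$, the complex $A$ is pulled back from the orbit space. For $t\le1$, the map $\chi(t)$ shrinks $M^+$ and expands $M^-$. So both sets above retract by deformation, along orbits, onto the subsets where the last coordinate lies in the sphere $\partial B^-_\epsilon$. We may therefore replace $B^-_\epsilon\setminus0$ by this sphere on both sides. The assertion then follows from compactness.
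\end{proof}

\subsection{Singular supports}

We identify $T^*(E^\chi)$ with $W^\chi$.

\begin{lem}
\label{ss}
The following statements hold.
\begin{enumerate}
\item If $K\in\D_G(E)$ is $\chi$-conic, then $\SSS(\Res_\chi K)\subseteq\SSS(K)\cap W^\chi$.
\item If $K'\in\D_{G^\chi}(E^\chi)$, then $\SSS(\Ind_\chi K')\subseteq G\cdot\kappa^{-1}(\SSS(K'))$, where $\kappa:W^{\chi\ge0}\to W^\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a real $C^1$ function $g$, put $\phi_g(A)=(R\Gamma_{\{g\ge0\}}A)_{\{g=0\}}$. Let $g$ be defined on an open subset of $E^\chi$, and let $\tilde g$ be its composition with the equivariant projection $E\to E^\chi$. By its definition, $\Res_\chi$ commutes with $(-)_{\{g=0\}}$. By Lemma \ref{braden} it is also a $!$-restriction followed by a $*$-direct image, so it commutes with $R\Gamma_{\{g\ge0\}}$. Thus $\phi_g\Res_\chi K\simeq\Res_\chi\phi_{\tilde g}K$.

Suppose that $dg(b)$ lies in the open set $W^\chi\setminus\SSS(K)$. Then $d\tilde g$ avoids $\SSS(K)$ near $b$, so $\phi_{\tilde g}K$ vanishes near $b$. By Lemma \ref{braden}, so does $\Res_\chi\phi_{\tilde g}K$. This proves (1), by the definition of singular support.

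(2) The annihilator of $E^{\chi>0}$ is $(E^*)^{\chi\ge0}$. Hence $A=\iota_*\kappa^!K'$ has singular support $\kappa^{-1}(\SSS(K'))$. The complex $\Ind_\chi K'$ is the direct image of a complex on $G/P^\chi\times E$ whose pullback under $(g,x)\mapsto(gP^\chi,gx)$ is $\kk_G\boxtimes A$. Now apply the estimates for proper direct images and smooth inverse images \cite[Propositions 5.4.4 and 5.4.5]{KS90}.
\end{proof}

\begin{lem}
\label{commute}
For $\chi$-conic $N,K\in\D_G(E)$, the complex $\muhom(N,K)$ is $\chi$-conic, and there is a natural isomorphism
\[
\Res_{\chi^{-1}}\muhom(N,K)\simeq\muhom(\Res_\chi N,\Res_{\chi^{-1}}K)[s],
\]
where $s$ depends only on $E$ and $\chi$.
\end{lem}

\begin{proof}
Put $\psi=\chi^{-1}$ and let it act trivially on the coordinate $t$ in (\ref{specialization}). Every step in the definition of $\muhom$ is equivariant, and so preserves conic complexes. By the K\"unneth formula and Lemma \ref{braden},
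\[
\Res_\psi(K\boxtimes\mathbf DN)\simeq\Res_\psi K\boxtimes\mathbf D\Res_\chi N .
\]
Up to an equivariant change of coordinates, $\rho$ is the projection along $\R_{>0}$. So $\Res_\psi$ commutes with $\rho^*$ and with restriction to $t=0$, by base change. It commutes with $j_*$ by Lemma \ref{braden}. Hence it commutes with specialization.

The Fourier--Sato transform commutes with $*$-inverse images and $!$-direct images in the base. Up to shift, it exchanges these two operations for a linear map of fibres and its transpose \cite[Propositions 3.7.13 and 3.7.14]{KS90}. The transposes of $\iota$ and $\kappa$ for $E^*$ are
\[
E\to E/E^{\psi>0}\quad\text{and}\quad E^\psi\to E/E^{\psi>0}.
\]
Their fibre product is $E^{\psi\ge0}$. By base change, the transform commutes with $\Res_\psi$ up to shift. The lemma follows.
\end{proof}

\subsection{Cells}
\label{cells}

Let $M$ be a representation of $G\times\C^*$. A locally closed subvariety $Z\subseteq M$ is a \emph{$\chi$-cell} with \emph{centre} $Z^0$ if $Z^0\subseteq M^\chi$ is locally closed and $G^\chi$-stable, and the action map is a homeomorphism
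\[
G\times_{P^\chi}\kappa^{-1}(Z^0)\to Z .
\]
A subvariety is \emph{paved} by cells $Z_1,\dots,Z_l$ if it is their disjoint union and each $Z_1\cup\dots\cup Z_k$ is closed in it. If $H^*_Z(S_\bullet)$ or $H^*_c(Z,S_\bullet)$ vanishes for each cell, then it vanishes for the union, by the long exact sequences.

\begin{lem}
\label{cell}
Let $Z$ be a $\chi$-cell with centre $Z^0$, and $S_\bullet$ a direct system of $\chi$-conic objects of $\D_G(M)$.
\begin{enumerate}
\item If $H^*_{Z^0}(\Res_{\chi^{-1}}S_\bullet)=0$, then $H^*_Z(S_\bullet)=0$.
\item If $H^*_c(Z^0,\Res_\chi S_\bullet)=0$, then $H^*_c(Z,S_\bullet)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a:Z\to M$ be the inclusion and $r:Z\to G/P^\chi$ the projection. By equivariance, $r_*a^!S_n$ and $r_!a^*S_n$ have constant cohomology sheaves. The costalk of the first at the base point is the cohomology of the $!$-restriction of $S_n$ to $\kappa^{-1}(Z^0)$. By Lemma \ref{braden}, this is the cohomology of the $!$-restriction of $\Res_{\chi^{-1}}S_n$ to $Z^0$. The stalk of the second is $R\Gamma_c(Z^0,\Res_\chi S_n)$. Under the respective hypothesis, the cohomology sheaves therefore have zero direct limit. Now pass to the limit in the Leray spectral sequences, which have finitely many columns.
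\end{proof}

From Lemmas \ref{commute} and \ref{cell} we obtain the following.

\begin{cor}
\label{vanish}
Let $K$ and the terms of an inverse system $N_\bullet$ be $\chi$-conic objects of $\D_G(E)$. If $\Res_\chi N_\bullet$ is negligible, then so is $\Res_{\chi^{-1}}\muhom(N_\bullet,K)$, and $H^*_Z(\muhom(N_\bullet,K))=0$ for every $\chi$-cell $Z\subseteq W$.
\end{cor}

We shall use three kinds of cells for the group $\G_V$.
\begin{enumerate}
\item[(C1)] Let $M$ be $\E(V)$ or $\E(V,D)$, and let $i\in I$ carry no loop. The set $\{\dim\ker X(i)=k\}$ is a $\chi_{ki}$-cell. Dually, $\{\dim\coker\,(i)X=k\}$ is a $\chi_{ki}^{-1}$-cell.
\item[(C2)] Let $M=\E(V)\times V^*$. Let $V(X,f)$ be the largest $X$-invariant graded subspace on which $f$ vanishes. The set where it has dimension $\nu'$ is a $\chi_{\nu'}$-cell.
\item[(C3)] Let $M=\E(V,D)$. Let $V^{\nil}(X)$ be the largest $x$-invariant graded subspace of $\ker q$ on which $x$ is nilpotent. The set where it has dimension $\nu'$ is a $\chi_{\nu'}$-cell.
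\end{enumerate}
Indeed, in each case we consider the largest subspace satisfying a closed condition. The variety of pairs, consisting of a point of $M$ and such a subspace of given dimension, is proper over $M$. So the total dimension of the largest subspace is upper semicontinuous. Over the set in question the projection is proper and bijective, hence a homeomorphism. Finally, $V'$ is the largest subspace exactly when it satisfies the condition and no nonzero subspace of $V/V'$ does. This means that the point lies in $M^{\chi\ge0}$ and satisfies a condition depending only on its image under $\kappa$.

The product of a cell with a subvariety of a trivial representation is again a cell.

\subsection{Towers}

Let $K\in\D_G(E)$ be a simple perverse sheaf. A \emph{tower over $K$} is an inverse system $N_\bullet$ in $\pD^{\le0}_G(E)$, together with compatible nonzero morphisms $N_n\to K$. Each $\pH^0(N_n)\to K$ is then surjective.

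\begin{lem}
\label{nonzero}
Let $N_\bullet$ be a tower over $K$ and $S_\bullet=\muhom(N_\bullet,K)$. Then $H^0(U,S_\bullet)\neq0$ for every locally closed $U\subseteq W$ that meets $\SSS(K)$.
\end{lem}

\begin{proof}
Form a distinguished triangle $N'\to N_n\to K\to$. Then $N'\in\pD^{\le0}$, so $\mathcal H^{-1}\muhom(N',K)=0$ by (\ref{degrees}). Thus $\mathcal H^0\muhom(K,K)\to\mathcal H^0S_n$ is injective. By (M2), the images of $\mathrm{id}_K$ are compatible sections of the sheaves $\mathcal H^0S_n$, nonzero at every point of $\SSS(K)$. Since $S_n$ lies in degrees $\ge0$, they define a nonzero element of $H^0(U,S_\bullet)$.
\end{proof}

Taking $U=W$ and using (M1) and Corollary \ref{vanish}, we have

\begin{cor}
\label{detect}
Suppose that $\SSS(K)$ lies in a closed subvariety paved by cells whose cocharacters belong to a set $\CC$. Let $N_\bullet$ be a tower over $K$, with $K$ and all $N_n$ conic for these cocharacters. Then $\Res_\chi N_\bullet$ is not negligible for some $\chi\in\CC$.
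\end{cor}

Towers with small restrictions are supplied by the next proposition.

\begin{prop}
\label{tower}
Let $\CC$ be a finite set of cocharacters, and $\Sigma\subseteq W$ a closed $G$-stable set containing $\SSS(K)$. Assume, for each $\chi\in\CC$, that
\begin{enumerate}
\item[(a)] $\kappa^{-1}(\Sigma\cap W^\chi)\subseteq\Sigma$;
\item[(b)] every object of $\D_G(E)$ with singular support in $\Sigma$ is $\chi$-conic;
\item[(c)] $K$ is not a constituent of $\Ind_\chi K'$ for any simple perverse sheaf $K'\in\D_{G^\chi}(E^\chi)$ with $\SSS(K')\subseteq\Sigma\cap W^\chi$.
\end{enumerate}
Then there is a tower $N_\bullet$ over $K$ such that $\SSS(N_n)\subseteq\Sigma$ for all $n$, and $\Res_\chi N_\bullet$ is null for all $\chi\in\CC$.
\end{prop}

\begin{proof}
If $\CC$ is empty, take the constant tower. Otherwise put $N_0=K$, and let $\chi$ run through $\CC$ cyclically as $n$ grows. Given $N_n$, complete the unit of the adjunction to a distinguished triangle
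\[
N'\to N_n\to\Ind_\chi\Res_\chi N_n\to,
\]
and set $N_{n+1}=\ptau_{\le0}N'$. By adjunction, $\Res_\chi N'\to\Res_\chi N_n$ is zero. Hence so is $\Res_\chi N_{n+1}\to\Res_\chi N_n$. By Lemma \ref{ss}, (a) and (b), we have $\SSS(\Res_\chi N_n)\subseteq\Sigma\cap W^\chi$ and $\SSS(N_{n+1})\subseteq\Sigma$.

Each constituent of $\Ind_\chi\Res_\chi N_n$ is a constituent of $\Ind_\chi K'$ for some constituent $K'$ of $\Res_\chi N_n$. By (c), it differs from $K$. So $K$ does not occur in the cokernel of $\pH^0(N_{n+1})\to\pH^0(N_n)$. The surjection $\pH^0(N_n)\to K$ cannot factor through this cokernel, and therefore $N_{n+1}\to K$ is nonzero.
\end{proof}

\section{Geometric study of nilpotent singular supports}

\subsection{One vertex}

Let $V$, $U_1$, $U_2$ and $Y$ be ungraded vector spaces, and put $U=U_1\oplus U_2$. Let $\GL(V)$ act on
\[
E=Y\times\Hom(V,U_1)\times\Hom(U_2,V),
\]
trivially on $Y$. We write points of $T^*E$ as $(\eta,a,b)$, with $\eta\in T^*Y$, $a:V\to U$ and $b:U\to V$. The next proof uses the familiar action of $\mathfrak{sl}_2$ by correspondences between Grassmannians, as in \cite{Zheng08}.

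\begin{lem}
\label{vertex}
Assume $\dim U<2\dim V$, and let $K\in\D_{\GL(V)}(E)$ be a simple perverse sheaf. Then either $a$ is injective at no point of $\SSS(K)$, or $b$ is surjective at no point of $\SSS(K)$.
\end{lem}

\begin{proof}
Put $v=\dim V$ and $n=\dim U$. First, assume $U_2=0$. If the support of $K$ misses the open set $E^\circ$ where $a$ is injective, we are done. Otherwise $K|_{E^\circ}$ descends, up to shift, to a simple perverse sheaf $\bar K$ on $Y\times\Gr(v,U)$.

Let $\mathcal K_k$ be the rational Grothendieck group of constructible complexes on $Y\times\Gr(k,U)$. Pulling back to the varieties of two-step flags and pushing forward, without shifts, defines functors $e$ and $f$ that lower and raise $k$ by one. On $\Gr(k,U)$, the composites $fe$ and $ef$ are given by correspondences over the set of pairs of subspaces that meet in dimension at least $k-1$. Both are isomorphisms off the diagonal. Over the diagonal they are projective bundles with fibres $\mathbb P^{k-1}$ and $\mathbb P^{n-k-1}$. Hence
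\[
fe-ef=2k-n\quad\text{on }\mathcal K_k .
\]
So $\bigoplus_k\mathcal K_k$ is a sum of finite dimensional $\mathfrak{sl}_2$-modules, with raising operator $f$. The weight $2v-n$ is positive, so $f:\mathcal K_{v-1}\to\mathcal K_v$ is surjective. Thus $\bar K$ is a constituent of $f(A)$ for some complex $A$.

Let $\chi$ have weight $0$ on a hyperplane $V_0\subset V$ and weight $-1$ on a complementary line. Then $E^\chi=Y\times\Hom(V_0,U)$ and $E^{\chi\ge0}=E$. Pull $A$ back to the injective locus in $E^\chi$ and extend it by zero, to get a complex $A'$. Up to shift, $(\Ind_\chi A')|_{E^\circ}$ is the pullback of $f(A)$. Hence $K$ is a constituent of $\Ind_\chi A'$. By Lemma \ref{ss}(2), the image of $b$ lies in a hyperplane at every point of $\SSS(K)$.

Second, let $U_2$ be arbitrary. Pull $K$ back along
\[
E\times\C^*\to E,\qquad(y,a_1,b_2,t)\mapsto(y,a_1,t^{-1}b_2),
\]
shift by one, and take the intermediate extension $\tilde K$ to $E\times\C$. This is a simple $\GL(V)$-equivariant perverse sheaf, equivariant also for the scaling of $(b_2,t)$. Its Fourier--Sato transform in $(b_2,t)$ is, up to shift, a simple equivariant perverse sheaf on $(Y\times\C)\times\Hom(V,U)$. It has the same singular support as $\tilde K$, up to signs of blocks of coordinates \cite[Theorem 5.5.5 and Proposition 10.3.18]{KS90}. By the first case, one of the two alternatives holds on $\SSS(\tilde K)$. The part of $\SSS(\tilde K)$ over $t=1$ projects onto $\SSS(K)$. The lemma follows.
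\end{proof}

\subsection{Restrictions of towers}
\label{key-section}

For the rest of this section, consider any quiver, and put $G=\G_V$, $E=\E_\Omega(V)$ and $W=\E(V)$. Cocharacters take values in the diagonal torus.

For a cocharacter $\chi$, the pair $(G^\chi,E^\chi)$ comes again from a quiver, whose vertices index the weight spaces of $\chi$ in the $V_i$. Its nilpotent locus is $\Nil(V)\cap W^\chi$. Call $\chi$ \emph{proper} if $(G^\chi,E^\chi)\neq(G,E)$. Let $\CC_V$ be the finite set of proper cocharacters of the form $\chi_{\nu'}^{\pm1}$.

We need to allow parameters. Let $Y$ be a vector space with trivial $G$-action, and $O\subseteq T^*Y$ a Zariski open subset. We consider simple perverse sheaves $K\in\D_G(E\times Y)$ such that
\begin{equation}
\label{star}
\emptyset\neq\SSS(K)\cap(W\times O)\subseteq\Nil(V)\times O .
\end{equation}

\begin{prop}
\label{key}
Assume that $E\neq0$ and that $K$ satisfies (\ref{star}). For every tower $N_\bullet$ over $K$, there is a $\chi\in\CC_V$ such that $\Res_\chi N_\bullet$ is not negligible.
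\end{prop}

\begin{proof}
Delete the vertices with $V_i=0$, and then those that meet no arrow. This only removes factors of $G$ that act trivially. So we may assume that there are no such vertices. Suppose that $\Res_\chi N_\bullet$ is negligible for all $\chi\in\CC_V$.

\emph{Step 1.} Choose $\eta\in O$ such that $W\times\{\eta\}$ meets $\SSS(K)$, and put
\[
S_n=\muhom(N_n,K),\qquad F_n=S_n|_{W\times\{\eta\}}\in\D_G(W).
\]
The complex $F_n$ is supported on $\Nil(V)$ and lies in degrees $\ge0$. The set $\CC_V$ is closed under inversion. So $\Res_\chi F_\bullet$ is negligible for all $\chi\in\CC_V$, by Corollary \ref{vanish} and base change. We claim that
\begin{equation}
\label{bounds}
H^0(W,F_\bullet)\neq0,\qquad H^j_c(W,F_\bullet)=0\quad\text{for }j<\dim E .
\end{equation}

The first assertion is Lemma \ref{nonzero}. For the second, let $\mathrm{pr}:W\times O\to O$ be the projection. By (\ref{degrees}) and (P2), the complex $\mathrm{pr}_!(S_n|_{W\times O})$ lies in $\pD^{\ge\dim E+\dim Y}$. Let $(X,\eta')\in\SSS(K)$ with $\eta'\in O$. Then $X$ is nilpotent. Since $\SSS(K)$ is closed and $G$-stable, it also contains $(0,\eta')$. So our complex is supported on $\{\eta'\in O\mid(0,\eta')\in\SSS(K)\}$. This set is isotropic, and has dimension at most $\dim Y$. By (P1), the stalk $R\Gamma_c(W,F_n)$ at $\eta$ lies in degrees $\ge\dim E$. The claim follows.

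\emph{Step 2.} Let $M=W\times V^*$ and $\hat F_n=F_n\boxtimes\kk_{V^*}$. By the K\"unneth formula, $\Res_\chi\hat F_\bullet$ is negligible for all $\chi\in\CC_V$. Let $A\subset V^*$ be the open set of forms that are nonzero on the part of $V$ over each connected component of the quiver. In the notation of (C2), let $M^\circ$ be the open set where $V(X,f)=0$. It is contained in $W\times A$.

The complement of $M^\circ$ in $W\times A$ is paved by the cells (C2) for which $\nu'\neq0$ and $\nu'$ agrees with $\nu$ on no connected component. For such a $\nu'$, both weights of $\chi_{\nu'}$ occur on some component. They occur either at one vertex or at the two ends of an arrow. Hence $\chi_{\nu'}^{\pm1}\in\CC_V$. By Lemma \ref{cell} and the K\"unneth formula,
\begin{align*}
H^*(M^\circ,\hat F_\bullet)&\simeq H^*(W,F_\bullet)\otimes H^*(A),\\
H^*_c(M^\circ,\hat F_\bullet)&\simeq H^*_c(W,F_\bullet)\otimes H^*_c(A).
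\end{align*}
Since $H^0_c(A)=0$, we deduce from (\ref{bounds}) that
\begin{equation}
\label{bounds2}
H^0(M^\circ,\hat F_\bullet)\neq0,\qquad H^j_c(M^\circ,\hat F_\bullet)=0\quad\text{for }j\le\dim E .
\end{equation}

\emph{Step 3.} The set $M^\circ$ is the set of stable points, and also of semistable points, of a framed quiver moduli problem. The group $G$ acts freely on it, and the quotient is projective over $M/\!/G$ by \cite{King94}. Moreover $M/\!/G=W/\!/G$, because the scalars in $G$ fix $W$ and scale $V^*$. Hence
\[
B=M^\circ\cap(\Nil(V)\times V^*)
\]
is a principal $G$-bundle over a projective variety $\bar B$. On $M^\circ$, the system $\hat F_\bullet$ is supported on $B$. It descends to a system $\bar F_\bullet$ on $\bar B$, in degrees $\ge0$.

The connected reductive group $G$ is homeomorphic to the product of a maximal compact subgroup and $\R^{\dim G}$. So $H^*_c(G)$ begins in degree $\dim G$, where it has dimension one. As $\bar B$ is compact, the Leray spectral sequences of $B\to\bar B$ give
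\[
H^0(B,\hat F_n)\simeq H^0(\bar B,\bar F_n)\simeq H_c^{\dim G}(B,\hat F_n),
\]
compatibly with the transition maps. Comparing with (\ref{bounds2}), we obtain
\[
\dim G>\dim E .
\]

\emph{Step 4.} Put $n_i=\sum_{h\in H:\,h'=i}\nu_{h''}$. Then
\[
\sum_{i\in I}\nu_i(2\nu_i-n_i)=2(\dim G-\dim E)>0 .
\]
So $n_i<2\nu_i$ for some $i$. There is no loop at $i$, since a loop contributes $2\nu_i$ to $n_i$. Apply Lemma \ref{vertex} to $\GL(V_i)$, counting the arrows away from $i$ among the parameters. It shows that $\SSS(K)$ lies in one of the closed sets
\[
\{\ker X(i)\neq0\}\times T^*Y,\qquad\{\coker\,(i)X\neq0\}\times T^*Y .
\]
By (C1), these are paved by cells for the cocharacters $\chi_{ki}^{\pm1}$ with $k\ge1$. These cocharacters are proper, because $i$ is joined to another vertex. This contradicts Corollary \ref{detect}. The proposition is proved.
\end{proof}

\subsection{Two consequences}

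\begin{prop}
\label{relative}
Assume that $K$ satisfies (\ref{star}). Then
\[
\SSS(K)\subseteq(G\cdot W^{\psi\ge0})\times T^*Y
\]
for some generic cocharacter $\psi$ of $G$. In particular, if $V\neq0$, there is a vertex $i$ such that $\ker X(i)\neq0$ for all $(X,\eta)\in\SSS(K)$.
\end{prop}

\begin{proof}
Here genericity refers to $E$. We use induction on $\dim G+\dim E$. If $E=0$, any regular cocharacter will do. Let $E\neq0$, and put
\[
\Sigma=(\Nil(V)\times T^*Y)\cup\bigl(W\times(T^*Y\setminus O)\bigr).
\]
Conditions (a) and (b) of Proposition \ref{tower} hold for $\Sigma$ and $\CC_V$. By Proposition \ref{key}, condition (c) must fail. So $K$ is a constituent of $\Ind_\chi K'$, for a proper $\chi$ and a simple perverse sheaf $K'$ on $E^\chi\times Y$ with $\SSS(K')\subseteq\Sigma$. By Lemma \ref{ss}(2), $\SSS(K')$ has a point over $O$. Thus $K'$ satisfies (\ref{star}) for $(G^\chi,E^\chi)$, and the induction hypothesis gives a cocharacter $\psi'$ for it. By Lemma \ref{ss}(2) again, $\psi=\chi^m\psi'$ with $m\gg0$ has the required property.

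Since $W^\psi=0$, every element of $W^{\psi\ge0}$ strictly raises the $\psi$-weights of $V$. For the last assertion, take a vertex at which the largest weight occurs.
\end{proof}

\begin{prop}
\label{conservative}
Let $N_\bullet$ be an inverse system in $\D_G(E)$ that is uniformly bounded above, with $\SSS(N_n)\subseteq\Nil(V)$ for all $n$. If $N_\bullet$ is not negligible, then $\Res_\psi N_\bullet$ is not negligible for some generic cocharacter $\psi$ of $G$.
\end{prop}

\begin{proof}
By Lemma \ref{null}, there is a largest $j$ for which $\pH^j(N_\bullet)$ is not null. After a shift, $j=0$. If $E=0$, restriction does not change cohomology, and any regular $\psi$ will do. Let $E\neq0$. By induction on $\dim G+\dim E$, Lemma \ref{ss}(1) and (\ref{transitive}), it suffices to find a proper $\chi$ for which $\Res_\chi N_\bullet$ is not negligible.

Perverse sheaves have finite length. So for some $n_0$, the images of the maps $\pH^0(N_m)\to\pH^0(N_{n_0})$ stabilize at a nonzero subobject. Let $K$ be a simple quotient of this subobject. Then $\SSS(K)\subseteq\Nil(V)$, and the complexes $\ptau_{\le0}N_m$, for large $m$, form a tower over $K$. By Proposition \ref{key} with $Y=0$, the system $\Res_\chi\ptau_{\le0}N_\bullet$ is not negligible for some proper $\chi$.

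By Lemma \ref{null}, the map $N_m\to N_n$ lifts to $\ptau_{\le0}N_n$ for large $m$. For $l\ge m$, the transition map $\ptau_{\le0}N_l\to\ptau_{\le0}N_n$ therefore factors through $N_l\to N_m$. Hence $\Res_\chi N_\bullet$ is not negligible either.
\end{proof}

\section{Stability conditions}

\subsection{The local and the global condition}

We return to the framed graph of $\Gamma$, with an arbitrary orientation $\Omega$. Put
\[
Z_i=\{X\in\E(V,D)\mid\ker X(i)\neq0\},\qquad
\E^s(V,D)=\E(V,D)\setminus\bigcup_{i\in I}Z_i .
\]
Let $\M$ be the full subcategory of $\D_{\G_V}(\E_\Omega(V,D))$ defined by the \emph{global condition}
\[
\SSS(K)\cap\E^s(V,D)=\emptyset .
\]
It is thick. Let $\N$ be the thick subcategory generated by the complexes that satisfy, for some $i\in I$, the \emph{local condition}
\begin{equation}
\label{local}
\SSS(K)\subseteq Z_i .
\end{equation}

This is the support condition of \cite{Zheng08,Li14} whenever the latter makes sense. Indeed, let $\Omega_i$ be an orientation in which $i$ is a source. Suppose that $K$ is monodromic in each arrow, so that the Fourier--Sato transform $\Phi_\Omega^{\Omega_i}K$ is defined. By \cite[Theorem 5.5.5]{KS90}, its support is the image of $\SSS(K)$ in $\E_{\Omega_i}(V,D)$. The map $X(i)$ depends only on the image of $X$. So (\ref{local}) is equivalent to
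\begin{equation}
\label{zheng}
\Supp(\Phi_\Omega^{\Omega_i}K)\subseteq\{X\in\E_{\Omega_i}(V,D)\mid\ker X(i)\neq0\}.
\end{equation}

\subsection{Comparison of the two conditions}

\begin{thm}
\label{main}
Let $\kk$ be any field, and $K$ any simple $\G_V$-equivariant perverse sheaf on $\E_\Omega(V,D)$. If $\SSS(K)\cap\E^s(V,D)=\emptyset$, then $\SSS(K)\subseteq Z_i$ for some $i\in I$. Consequently $\N=\M$.
\end{thm}

\begin{proof}
Put $W=\E(V,D)$. Suppose that $\SSS(K)$ misses $\E^s(V,D)$ but lies in no $Z_i$. As $\Gamma$ has no loops, $W^{\chi_{ki}\ge0}\subseteq Z_i$ for $k\ge1$. By Lemma \ref{ss}(2), $K$ is not a constituent of a complex induced along any $\chi_{ki}$. Proposition \ref{tower}, with $\Sigma=W$, gives a tower $N_\bullet$ over $K$ such that
\begin{equation}
\label{killed}
\Res_{\chi_{ki}}N_\bullet\ \text{is null for all $i\in I$ and $1\le k\le\nu_i$.}
\end{equation}
Put $S_\bullet=\muhom(N_\bullet,K)$.

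In the notation of (C3), we have $V^{\nil}(X)=0$ if and only if $X\in\E^s(V,D)$. Let $r>0$ be the minimum of the total dimension of $V^{\nil}(X)$ on $\SSS(K)$. Let $U\subseteq W$ be the open set on which this dimension is at most $r$. By Lemma \ref{nonzero}, $H^0(U,S_\bullet)\neq0$. The set $U\cap\SSS(K)$ is covered by the cells (C3) with $\sum_i\nu'_i=r$, which are disjoint and closed in $U$. We shall reach a contradiction by proving that $H^*_Z(S_\bullet)=0$ for each such cell $Z$.

Let $\chi=\chi_{\nu'}$ be its cocharacter, and $V=V'\oplus V''$ the corresponding decomposition. Put $Y=\E_\Omega(V'',D)$ and $O=\E^s(V'',D)$. Then $W^\chi=\E(V')\times T^*Y$, and the centre of $Z$ is $Z^0=\Nil(V')\times O$. By Lemmas \ref{cell} and \ref{commute}, and by d\'evissage, it suffices to prove that
\begin{equation}
\label{goal}
H^*_{Z^0}(S'_\bullet)=0,\quad\text{where } S'_\bullet=\muhom(\Res_\chi N_\bullet,K'),
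\end{equation}
for every constituent $K'$ of $\Res_{\chi^{-1}}K$.

By Lemma \ref{ss}(1), $\SSS(K')\subseteq\SSS(K)\cap W^\chi$. Let $(X',X'')\in\SSS(K')$ with $X''\in O$. Then $V^{\nil}(X'\oplus X'')$ is contained in $V'$, and has total dimension at least $r$. So it equals $V'$, and $X'$ is nilpotent. Thus
\[
\SSS(K')\cap(\E(V')\times O)\subseteq Z^0 ,
\]
and the group in (\ref{goal}) equals $H^*(\E(V')\times O,S'_\bullet)$, by (M1). It vanishes if this intersection is empty.

Otherwise $K'$, regarded as a $\G_{V'}$-equivariant sheaf, satisfies (\ref{star}). By Proposition \ref{relative}, there is a vertex $i$ such that $\ker X'(i)\neq0$ on $\SSS(K')$. So, over $O$, the system $S'_\bullet$ is supported on a set paved by the cells
\[
\{X'\in\E(V')\mid\dim\ker X'(i)=k\}\times O,\qquad 1\le k\le\nu'_i,
\]
for the group $\G_{V'}$ and the cocharacters $\chi_{ki}$. Let $T\subseteq V'_i$ be the span of the first $k$ basis vectors. We have
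\[
\Res_{\chi_{ki}}\Res_\chi\simeq\Res_\chi\Res_{\chi_{ki}},
\]
because by (\ref{transitive}) both sides are the restriction functor of the flag $T\subseteq V'\subseteq V\oplus D$. By (\ref{killed}), the system $\Res_{\chi_{ki}}\Res_\chi N_\bullet$ is null. Now Corollary \ref{vanish} gives (\ref{goal}). This proves the first assertion.

Clearly $\N\subseteq\M$. Conversely, the constituents of an object of $\M$ lie in $\M$, and hence in $\N$ by the first assertion. So the object lies in $\N$. The theorem follows.
\end{proof}

Constituents of monodromic complexes are monodromic. So we have

\begin{cor}
Let $K\in\D_{\G_V}(\E_\Omega(V,D))$ be monodromic in each arrow. Then $\SSS(K)\cap\E^s(V,D)=\emptyset$ if and only if every constituent of $K$ satisfies (\ref{zheng}) for some $i\in I$.
\end{cor}

\begin{rem}
(1) The stable part of $\bPi_{V,D^\bullet}$ in \cite{Li14} is $\bPi_{V,D^\bullet}\cap\E^s(V,D)$. So the equality $\N_{V,D^\bullet}=\M_{V,D^\bullet}$ of \cite{Li14} is the case $\kk=\C$, $K\in\Q_{V,D^\bullet}$.

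(2) The set $\E^s(V,D)$ cannot be replaced by the smaller set of points that are stable in Nakajima's sense, that is, for which $\ker q$ contains no nonzero $x$-invariant graded subspace. Take the Kronecker quiver with $\nu=(1,1)$ and $D=0$. Then the smaller set is empty. But the singular support of the constant sheaf on a line through $0$ in $\E_\Omega(V)=\C^2$ meets $\E^s(V,0)$, so this sheaf is not in $\N$.

(3) Equivariance cannot be weakened to local constancy along orbits. Take the quiver of type $A_2$ with $\nu=(1,1)$ and $D=0$. The intermediate extension to $\C$ of a nontrivial rank one local system on $\C^*$ has singular support $Z_1\cup Z_2$.
\end{rem}

\section{Tensor product varieties}
\label{tensor-section}

\subsection{Weighted quivers}

Consider any quiver, with $G$, $E$ and $W$ as in Section \ref{key-section}, and any function $u:\Omega\to\mathbb Z$. Let $\C^*$ act on the component $h$ of $E$ with weight $u(h)$. It acts on the component $\bar h$ of $W$ with weight $u(\bar h)=-u(h)$. For a path $c$ in $H$, let $u(c)$ be the sum of the weights of its arrows. Put
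\[
\Sigma_u=\{X\in W\mid\tr X_c=0\ \text{for every nontrivial cycle $c$ with $u(c)\le0$}\}.
\]
Thus $\Sigma_0=\Nil(V)$. A cocharacter $\chi=(\gamma,n)$ of $G\times\C^*$ is called \emph{positive} if $n>0$.

We use the following form of the Kempf--Hesselink stratification; see \cite{Hoskins14} and \cite[Section 2.1]{HL15}, applied to $G\times\C^*$ and the character given by the second factor. Let $W^{\mathrm{us}}$ be the common zero set of the $G$-invariant polynomials $F$ that satisfy $F(t\cdot X)=t^{-m}F(X)$ for some $m>0$. Then $W^{\mathrm{us}}$ is paved by cells for positive cocharacters.

\begin{lem}
\label{sigma}
We have $\Sigma_u\subseteq W^{\mathrm{us}}$. If $\chi$ is positive, then $\Sigma_u\cap W^\chi\subseteq\Nil(V)$, and $\Sigma_u$ satisfies conditions (a) and (b) of Proposition \ref{tower} for $\chi$.
\end{lem}

\begin{proof}
A polynomial $F$ as above is a linear combination of products of traces, each of total weight $-m$. Each product has a factor $\tr X_c$ with $u(c)<0$, so $F$ vanishes on $\Sigma_u$. Next,
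\[
\tr\,(\chi(t)X)_c=t^{nu(c)}\tr X_c .
\]
If $X\in W^\chi$, this forces $\tr X_c=0$ whenever $u(c)\neq0$, which gives the second assertion. If $X\in W^{\chi\ge0}$, let $t\to0$. We find that $\tr X_c=0$ for $u(c)<0$, and $\tr X_c=\tr\kappa(X)_c$ for $u(c)=0$. This gives (a).

The moment map of $\C^*$ is $\sum_{h\in\Omega}u(h)\tr(X_{\bar h}X_h)$, which vanishes on $\Sigma_u$. The moment map of $G$ vanishes on the singular support of any equivariant complex. So if this singular support lies in $\Sigma_u$, it annihilates the vector field generating $\chi$. Now (b) follows from \cite[Proposition 5.4.5]{KS90}.
\end{proof}

\begin{thm}
\label{weighted}
Let $\kk$ be any field. A simple perverse sheaf $K\in\D_G(E)$ has singular support in $\Sigma_u$ if and only if it is a constituent of $L_\chi$ for some positive generic cocharacter $\chi$.
\end{thm}

\begin{proof}
By Lemmas \ref{ss}(2) and \ref{sigma}, $\SSS(L_\chi)\subseteq G\cdot\kappa^{-1}(0)\subseteq\Sigma_u$ for such a $\chi$.

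Conversely, suppose that $\SSS(K)\subseteq\Sigma_u$ and that $K$ is a constituent of no such $L_\chi$. After conjugation, all cocharacters are diagonal. The functors $\Res_\chi$ and $\Ind_\chi$ then depend only on the signs of $\chi$ on the roots of $G$ and the weights of $E$. So there are finitely many of them. By Proposition \ref{tower}, there is a tower $N_\bullet$ over $K$, with singular supports in $\Sigma_u$, whose restriction along every positive generic cocharacter is null.

Since $\SSS(K)\subseteq W^{\mathrm{us}}$, Corollary \ref{detect} gives a positive $\chi$ such that $\Res_\chi N_\bullet$ is not negligible. This system is uniformly bounded above. The pair $(G^\chi,E^\chi)$ comes from a quiver, as in Section \ref{key-section}. By Lemmas \ref{ss}(1) and \ref{sigma}, the singular supports of the $\Res_\chi N_n$ are nilpotent. By Proposition \ref{conservative}, there is a cocharacter $\psi$ of $G^\chi$, generic for $E^\chi$, such that
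\[
\Res_\psi\Res_\chi N_\bullet\simeq\Res_{\chi^m\psi}N_\bullet\qquad(m\gg0)
\]
is not negligible. But $\chi^m\psi$ is positive and generic. This is a contradiction.
\end{proof}

\subsection{Tensor product complexes}

We recall the objects of \cite[Section 8]{Li14}. Fix a decomposition $D=D^N\oplus\cdots\oplus D^1$, in which zero summands are allowed. Let $D^\bullet$ be the flag formed by the subspaces $\check D^a=\bigoplus_{b>a}D^b$. The variety $\bPi_{V,D^\bullet}$ consists of the points $X=(x,p,q)$ in the zero fibre of the moment map of $\G_V$ such that
\begin{equation}
\label{pi}
x\ \text{is nilpotent},\qquad p(D^N)=0,\qquad q\,x_c\,p(\check D^a)\subseteq\check D^{a+1},
\end{equation}
for $0\le a<N$ and all paths $c$ in $\Gamma$, including the trivial ones.

Consider decreasing graded flags in $V\oplus D$ that induce $D^\bullet$ on $D$, and whose successive quotients, read from the top, have the following form: some spaces, each concentrated at one vertex of $I$; then $D^1$; then more such spaces; then $D^2$; and so on, ending with $D^N$. The sequence $\underline{\mathbf a}$ of their dimensions is the type of the flag. Form the variety of pairs of a flag of type $\underline{\mathbf a}$ and an element of $\E_\Omega(V,D)$ preserving it. The tensor product complex $L_{\underline{\mathbf a}}$ is, up to shift, the direct image on $\E_\Omega(V,D)$ of the constant sheaf of this variety. For $\kk=\C$ it is semisimple, by \cite{BBD82}, and $\mathcal P_{V,D^\bullet}$ is the set of constituents of the $L_{\underline{\mathbf a}}$.

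\begin{thm}
\label{tensor}
Let $\kk$ be any field. For a simple $\G_V$-equivariant perverse sheaf $K$ on $\E_\Omega(V,D)$, the following statements are equivalent.
\begin{enumerate}
\item $\SSS(K)\subseteq\bPi_{V,D^\bullet}$.
\item $K$ is a constituent of some $L_{\underline{\mathbf a}}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\C^*$ act on $D^a$ with weight $a$, and hence on $\E_\Omega(V,D)$. Given $\underline{\mathbf a}$, split a flag of this type compatibly with the $D^a$. For large $n$ there is a $\chi=(\gamma,n)$ whose weights on the successive pieces are strictly increasing. Then $L_{\underline{\mathbf a}}$ is a shift of $L_\chi$. By Lemma \ref{ss}(2), each point of its singular support preserves a flag of type $\underline{\mathbf a}$, and so satisfies (\ref{pi}). Thus (2) implies (1), as in \cite[Proposition 7.3.2]{Li14}.

Assume (1). First, let $D^N=0$. We use Crawley-Boevey's device \cite{CB01}. Choose a basis of each $D^a_i$. Replace the framing vertices by one vertex $\infty$ of dimension one, joined to $i$ by an edge for each basis vector of $D_i$. Then $\E_\Omega(V,D)$ is a representation space of the resulting quiver, with group $\G_V\times\GL_1$. The sheaf $K$ is equivariant for this group, because the scalars act trivially. Our action of $\C^*$ is given by the following weights $u$. Arrows of $\Gamma$ have weight $0$. For a basis vector of $D^a$, the arrow towards $\infty$ has weight $a$ and its reverse has weight $-a$.

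Let $X\in\bPi_{V,D^\bullet}$. A nontrivial cycle that avoids $\infty$ has trace zero, as $x$ is nilpotent. The trace of any other cycle is a product of matrix coefficients of maps $q\,x_c\,p$. A coefficient from $D^a$ to $D^b$ has weight $b-a$, and it vanishes if $b\le a$, by (\ref{pi}). Hence $\bPi_{V,D^\bullet}\subseteq\Sigma_u$.

By Theorem \ref{weighted}, $K$ is a constituent of $L_\chi$ for a positive generic $\chi=(\gamma,n)$. Multiplying $\gamma$ by a scalar cocharacter, we may assume that it is trivial at $\infty$. Then $\chi$ acts through $\gamma$ on $V$, and with weight $na$ on $D^a$. List the eigenlines of $\gamma$ in the $V_i$, together with $D^1,\dots,D^{N-1}$, in weakly increasing order of weight. The $D^a$ appear in their given order, since $n>0$. Since $\chi$ is generic, two entries of equal weight neither lie at the same vertex nor are joined by an arrow. The tails of this list form a flag of some type $\underline{\mathbf a}$. Its stabilizer in $\G_V$ is the Borel subgroup defined by $\gamma$, and $\E_\Omega(V,D)^{\chi\ge0}$ is the space of elements preserving it. So $L_\chi$ is a shift of $L_{\underline{\mathbf a}}$, and (2) holds.

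Second, let $D^N$ be arbitrary. Write
\[
\E_\Omega(V,D)=\E_\Omega(V,D/D^N)\times E_1\times E_2,
\]
where $E_1$ collects the components from $V$ to $D^N$, and $E_2$ those from $D^N$ to $V$. The condition $p(D^N)=0$ on $\SSS(K)$ says that $K$ is supported where the $E_2$-coordinate vanishes, and that it is constant along $E_1$ \cite[Proposition 5.4.5]{KS90}. So
\[
K\simeq K_0\boxtimes\kk_{E_1}[\dim E_1]\boxtimes\kk_{\{0\}},
\]
where $K_0$ is simple and equivariant, and satisfies (1) with $D^N$ replaced by $0$. The functor $K_0\mapsto K$ is exact for the perverse t-structures. It takes the tensor product complexes for $D/D^N$ to those for $D$. So (2) follows from the first case.
\end{proof}

\subsection{The Grothendieck group}

Let $\kk=\C$, and let $\lambda^a$ be the dominant weight with coordinates $\dim D^a_i$. Li proves that $\mathcal P_{V,D^\bullet}$ is in bijection with the irreducible components of $\bPi_{V,D^\bullet}$, and that the union of these sets over all $\nu$ is the canonical basis of the module below \cite[Theorems 8.1.1 and 8.2.1]{Li14}. By Theorem \ref{tensor}, his realization can be stated in terms of singular supports alone.

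\begin{cor}
The simple equivariant perverse sheaves with singular support in $\bPi_{V,D^\bullet}$ are exactly the members of $\mathcal P_{V,D^\bullet}$. Their number is the number of irreducible components of $\bPi_{V,D^\bullet}$. As $\nu$ varies, they span over $\mathbb Q(v)$ the module
\[
M_{\lambda^N}\otimes V_{\lambda^{N-1}}\otimes\cdots\otimes V_{\lambda^1},
\]
and they form its canonical basis.
\end{cor}

\end{document}
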